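# Siegel cusp forms of degree m/2 and weight m/2 from orientable lattices

Claude

*Autonomous unpublished manuscript*

Borcherds, Freitag and Weissauer [BFW] attached to each positive definite even unimodular lattice $\Lambda$ of rank $m$ a Siegel cusp form $f_\Lambda$ of degree and weight $m/2$. It vanishes if $\Lambda$ has an automorphism of determinant $-1$. They proved that it is nonzero for the Leech lattice, and described the question of its vanishing for general $\Lambda$ as the main problem. In rank 24 their form gives the last relation among the theta series of the Niemeier lattices, which become independent in degree 12 (see also Erokhin [E]). Salvati Manni [SM] extended the construction to obtain cusp forms for $m=24k$. Müller [Mü] showed that the least degree in which all theta series of rank $m\ge24$ are independent lies between $m/2$ and $3m/4$.

We solve the problem of [BFW] for every lattice of sufficiently large rank: an automorphism of determinant $-1$ is the only obstruction. We also show that in large rank the theta series of degree $m/2$ determines the lattice, and that these theta series span a space of asymptotically full dimension. In the remaining ranks we prove only that some $f_\Lambda$ is nonzero.

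Arthur's classification [A, AGIKMS, T] enters in Lemma 11 and Theorem 15. The cases of the weighted fundamental lemma on which it still depended are treated in the recent preprints [HD, GP].

## The cusp form of a lattice.

Let $m$ be divisible by 8 and put $n=m/2$. A *lattice* always means an even unimodular lattice in the Euclidean space $\mathbf R^m$, and $\mathrm O$ denotes the orthogonal group of this space. We write $\vartheta_L$ for the theta series of $L$ of degree $n$.

The quadratic space $L/2L$ has $\nu_n$ maximal isotropic subspaces, where
$$\nu_k=\prod_{i=0}^{k-1}(2^i+1).$$
If $F$ is one of them, its inverse image in $L$, divided by $\sqrt2$, is a lattice $L_F$. These *perestroikas* of $L$ are exactly the lattices containing $\sqrt2L$.

The spaces $F$ form two families, with $F,F'$ in the same family when $\dim F\cap F'$ is even. Put $\epsilon(F)=1$ on one family and $\epsilon(F)=-1$ on the other. An automorphism of $L$ preserves the families if and only if its determinant is 1. We call $L$ *orientable* if all its automorphisms have determinant 1. By [BFW, Theorem 2], their cusp form is
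$$f_\Lambda=\sum_F\epsilon(F)\,\vartheta_{\Lambda_F}.$$
It is defined up to sign, and it is zero unless $\Lambda$ is orientable.

**Theorem 1.** *There is an $m_0$ such that for every lattice $\Lambda$ of rank $m\ge m_0$, the cusp form $f_\Lambda$ is nonzero if and only if $\Lambda$ is orientable. Moreover, the cusp forms of any $r\le m^{1/6}$ pairwise non-isometric orientable lattices are linearly independent.*

Let $X$ be the set of isometry classes of lattices of rank $m$, and let $h=|X|$.

**Theorem 2.** *Let $m\ge m_0$. The theta series of degree $m/2$ of any $r\le e^{m/100}$ pairwise non-isometric lattices are linearly independent. In particular a lattice is determined by its theta series of degree $m/2$. The theta series of this degree of all $h$ classes span a space of dimension at least $(1-m^{-1/250})h$.*

We give $\mathbf C[X]$ the inner product for which the classes $[L]$ are orthogonal and $\|[L]\|^2=|\operatorname{Aut}L|$. Let $P$ be the orthogonal projection onto the kernel of $[L]\mapsto\vartheta_L$, and put $v_\Lambda=\sum_F\epsilon(F)[\Lambda_F]$. We have to show that $Pv_\Lambda\ne v_\Lambda$.

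The eigenforms in the kernel are not tempered at 2, and we construct a Hecke operator $Q$ that is large on them. On the other hand, $\langle Qv_\Lambda,v_\Lambda\rangle$ is a sum over isometries which move $\Lambda$ only a little. We show that, up to a negligible error, these lie in a single finite group. This makes $v_\Lambda$ behave like a tempered vector, on which $Q$ is small.

Until Theorem 15 we assume that $m$ is sufficiently large. All estimates are uniform in the lattices, and $C$ denotes absolute constants.

## Neighbors.

The letter $N$ always denotes a power of 2. Two lattices $L,M$ are *$N$-close* if $NM\subset L$. This says that $N(x,y)\in\mathbf Z$ for $x\in L$, $y\in M$, so it is a symmetric relation. They are *connected* if they are $N$-close for some $N$. In that case we put
$$D(L,M)=(L+M)/L\subset\mathbf R^m/L,\qquad 2^{d(L,M)}=|D(L,M)|=[L:L\cap M].$$
They are *neighbors* if $d(L,M)=1$. A lattice $K$ is *between* $L$ and $M$ if $d(L,K)+d(K,M)=d(L,M)$.

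**Lemma 3.** *Let $L,M,M'$ be connected and $d=d(L,M)$.*

*(a) The function $d(\cdot,\cdot)$ is a metric. If $K$ is between $L$ and $M$, then $L\cap M\subset K\subset L+M$. There are at most $4^{d^2}$ such $K$, and they are $N$-close to $M$ if $L$ is.*

*(b) Each element of order 2 in $D(L,M)$ generates $D(L,K)$ for a unique neighbor $K$ of $L$, and this $K$ is between $L$ and $M$. In particular $L$ has fewer than $2^m$ neighbors.*

*(c) If $D(L,M)\cap D(L,M')=0$, then $L$ is between $M$ and $M'$.*

*(d) If $K$ is a neighbor of $L$, then $d(K,M)=d\pm1$.*

*Proof.* (a) We have
$$[L:L\cap M]\le[L:L\cap K\cap M]\le[L:L\cap K]\,[K:K\cap M].$$
Equality forces $L\cap M\subset K$, and by duality $K\subset L+M$. So $K$ is determined by a subgroup of order $2^d$ in a group of order $4^d$. Such a subgroup has $d$ generators. The last assertion follows from $K\subset L+M$.

(b) Represent the element by $y\in M$. Put $L_y=\{z\in L:(z,y)\in\mathbf Z\}$ and $K=L_y+\mathbf Zy$. Then $K$ is a neighbor of $L$. The intersection $K\cap M$ contains $L\cap M$ and $y$, so $d(K,M)=d-1$. Uniqueness holds because the hyperbolic plane $(L+\mathbf Zy)/L_y$ over $\mathbf F_2$ has only two isotropic lines.

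(c) The hypothesis gives $M\cap M'\subset L$ and, by duality, $(L\cap M)+(L\cap M')=L$. So the index of $M\cap M'$ in $L$ is the product of the indices of $L\cap M$ and $L\cap M'$.

(d) Apply (b) if $D(L,K)\subset D(L,M)$, and (c) otherwise. This proves Lemma 3.

The next two lemmas use the polynomial method. The first follows the argument of [DGS] for sets with few distances, which was applied to short vectors of integral lattices in [RS]. The second uses binomial coefficients as in [FW].

**Lemma 4.** *For any $L,M$ there are at most $m^{6N^2m}$ elements $\gamma\in\mathrm O$ such that $L$ and $\gamma M$ are $N$-close. In particular $|\operatorname{Aut}L|\le m^{6m}$.*

*Proof.* If $\gamma,\gamma'$ are two such elements, then $N^2\gamma^{-1}\gamma'$ maps $M$ into $M$. Its trace is therefore an integer in $[-N^2m,N^2m]$, and it equals $N^2m$ only for $\gamma=\gamma'$. Hence the polynomials
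$$\prod_{-N^2m\le j<N^2m}\bigl(N^2\operatorname{tr}(\gamma^{-1}Z)-j\bigr)$$
in the $m^2$ entries of $Z$ are linearly independent. They lie in a space of dimension at most $(m^2+1)^{2N^2m}$. This proves Lemma 4.

All random variables below take finitely many values.

**Lemma 5.** *Let $1\le k\le m$. Let $M$ be a random lattice which is always $N$-close to a fixed $L$, with $d(L,M)\le k$. If $M'$ is an independent copy of $M$, then $M$ and $M'$ are $N$-close with probability at least $m^{-6k^2N}$.*

*Proof.* Write $M=(L\cap M)+\sum_{i=1}^k\mathbf Zy_i/N$ with $y_i\in L$, and similarly for $M'$. Then $M,M'$ are $N$-close if and only if $N$ divides all $(y_i,y_j')$. By Lucas' theorem this holds if and only if
$$\prod_{i,j}\binom{(y_i,y_j')-1}{N-1}$$
is odd. For fixed $M$ this is a polynomial of degree at most $k^2N$ in the $mk$ coordinates of the $y_j'$.

Consider a family of values of $M$ of which no two are $N$-close. The matrix of values of the corresponding polynomials is the identity mod 2, so the polynomials are linearly independent. The family therefore has at most $s=m^{3k^2N}$ members. Among $s+1$ independent copies of $M$ some two must be $N$-close, so the probability in question is at least $\binom{s+1}{2}^{-1}\ge s^{-2}$. This proves Lemma 5.

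## Isometries which move a lattice only a little.

Fix $N$ and two lattices $L_1,L_2$. We say that a random $\gamma\in\mathrm O$ has *type* $(k,x,y)$ if $L_1$ and $\gamma L_2$ are always $N$-close and at distance at most $k$, and if the following conditions hold both for $(L,M)=(L_1,\gamma L_2)$ and for $(L,M)=(L_2,\gamma^{-1}L_1)$.

1. Each fixed nonzero element of $\mathbf R^m/L$ lies in $D(L,M)$ with probability at most $e^{-x}$.
2. The lattice $M$ takes each value with probability at most $e^{-y}$.

Put $\lambda(k)=30k^2N\log m$. The next lemma is a flattening argument in the spirit of [BG].

**Lemma 6.** *Suppose that $\gamma$ has type $(k,x,y)$ for $(L_1,L_2)$, where $1\le k\le m$ and $x\ge\lambda(k)$. Then there is a random isometry of type $(2k,\,x-\lambda(k),\,2y-\lambda(k))$ for $(L_2,L_2)$.*

*Proof.* Let $\gamma'$ be an independent copy of $\gamma$ and put $\tau=m^{-6k^2N}$. Let $\mathcal E$ be the event that $\gamma L_2$ and $\gamma'L_2$ are $N$-close and
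$$D(L_1,\gamma L_2)\cap D(L_1,\gamma'L_2)=0.$$
By Lemma 5 its probability is at least $\tau-2^ke^{-x}\ge\tau/2$. Let $\delta$ be $\gamma^{-1}\gamma'$ conditioned on $\mathcal E$. Then $L_2$ and $\delta L_2$ are $N$-close and at distance at most $2k$. As $\delta$ and $\delta^{-1}$ have the same law, we need only check the two conditions for $(L_2,\delta L_2)$.

Fix $z\notin L_2$. With probability at least $1-e^{-x}$ we have $\gamma z\notin\gamma L_2+L_1$. Fix such a $\gamma$. If $z\in L_2+\gamma^{-1}\gamma'L_2$, then $\gamma z+\gamma L_2$ meets $\gamma'L_2$. The set $\gamma z+\gamma L_2$ gives at most $2^k$ classes mod $L_1$, all nonzero, and each lies in $D(L_1,\gamma'L_2)$ with probability at most $e^{-x}$. After conditioning on $\mathcal E$, the probability in condition 1 is thus at most
$$(2/\tau)(1+2^k)e^{-x}.$$

Now fix a possible value $M$ of $\delta L_2$. If $\mathcal E$ holds and $\gamma^{-1}\gamma'L_2=M$, then $\gamma^{-1}L_1$ is between $L_2$ and $M$ by Lemma 3(c). This leaves at most $2^{8k^2}$ values for $\gamma^{-1}L_1$. Given $\gamma$, the equation $\gamma'L_2=\gamma M$ has probability at most $e^{-y}$. So the probability in condition 2 is at most
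$$(2/\tau)\,2^{8k^2}e^{-2y}.$$
Both numerical factors are at most $e^{\lambda(k)}$. This proves Lemma 6.

From now on put $E=m^{4/5}$.

**Lemma 7.** *Let $N\le m^{1/50}$ and $d\le m^{1/20}$. Suppose that $\gamma$ is a random isometry for which $L_1$ and $\gamma L_2$ are always $N$-close and at distance exactly $d$. Then there are fixed lattices $K_1,K_2$ with*
$$d(L_1,K_1)+d(L_2,K_2)=d$$
*such that $\gamma K_2=K_1$ with probability at least $e^{-dE}$.*

*Proof.* The case $d=0$ is clear, so let $d\ge1$. We claim that $\gamma$ does not have type $(d,E,E)$.

Suppose it does, and choose $j$ with $m^{1/4}\le2^j<2m^{1/4}$. We have
$$\sum_{i<j}\lambda(2^id)\le40\,m^{0.62}\log m\le E/2.$$
So Lemma 6 can be applied $j$ times. The result has third parameter at least $2^jE/2\ge m^{1.05}/2$. By Lemma 4, however, the third parameter of any type is at most $6N^2m\log m\le6m^{1.04}\log m$. This contradiction proves the claim.

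Since $d\ge1$, a failure of condition 2 implies a failure of condition 1. A nonzero element of $D(L,M)$ has a multiple of order 2. Lemma 3(b) therefore gives one of two things:

- a fixed neighbor of $L_1$ which is between $L_1$ and $\gamma L_2$ with probability at least $e^{-E}$, or
- a fixed neighbor of $L_2$ which is between $L_2$ and $\gamma^{-1}L_1$ with probability at least $e^{-E}$.

Condition on this event and replace $L_1$ or $L_2$ by the neighbor. The hypotheses now hold with $d-1$. Induction gives $K_1,K_2$ with $d(L_1,K_1)+d(L_2,K_2)\le d$, and the triangle inequality gives equality. This proves Lemma 7.

## The summit of a lattice.

For connected lattices define the *loss*
$$\ell(L,K)=m\,d(L,K)\log2+\log|\operatorname{Aut}L|-\log|\operatorname{Aut}K|.$$
If $L,K$ are neighbors, the orbit of $L$ under $\operatorname{Aut}K$ has fewer than $2^m$ elements, so $\ell(L,K)\ge0$. The loss is additive along shortest paths of neighbors, so it is always nonnegative.

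A *$\kappa$-ascent* is a path of neighbors in which every step has loss at most $\kappa$. If $\kappa\le m/5$, each step multiplies the number of automorphisms by at least $e^{0.49m}$. By Lemma 4 the length of such an ascent is at most
$$t=\lceil13\log m\rceil.$$

**Lemma 8.** *Let $K\ne K'$ be neighbors of $L$ with $\ell(L,K),\ell(L,K')\le m/5$. Then $K$ and $K'$ have a common neighbor $M$ with*
$$\ell(K,M)\le\ell(L,K')+3E,\qquad \ell(K',M)\le\ell(L,K)+3E.$$

*Proof.* By Lemma 3(d) we have $d(K,K')=2$. Take independent uniform elements $g\in\operatorname{Aut}K$ and $g'\in\operatorname{Aut}K'$. Apply Lemma 7, with $N=4$, to $gg'$ and the pair $(K,K')$. It gives $K_1,K_2$ such that $g^{-1}K_1=g'K_2$ with probability at least $e^{-2E}$. When this happens, the common value is one of the at most 256 lattices between $K$ and $K'$.

Hence there is a fixed $M$ between $K$ and $K'$ such that $g^{-1}K_1=M=g'K_2$ with probability at least $e^{-2E}/256$. By independence, the stabilizers $H\subset\operatorname{Aut}K$ and $H'\subset\operatorname{Aut}K'$ of $M$ have indices whose product is at most $256e^{2E}$.

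The group $H\cap H'$ permutes the lattices between $K$ and $K'$, and $L$ is one of them. So $|H\cap H'|\le256\,|\operatorname{Aut}L|$. Therefore
$$|\operatorname{Aut}M|\ge\frac{|H||H'|}{|H\cap H'|}\ge e^{-3E}\,\frac{|\operatorname{Aut}K|\,|\operatorname{Aut}K'|}{|\operatorname{Aut}L|}.$$
This exceeds both $|\operatorname{Aut}K|$ and $|\operatorname{Aut}K'|$. So $M$ differs from $K$ and $K'$, and is a neighbor of both. The displayed inequality gives the two bounds. This proves Lemma 8.

Put $\omega=3tE$, and let $b(L,\kappa)$ be the greatest length of a $\kappa$-ascent starting at $L$. The following is a version with error terms of Newman's diamond argument [N].

**Lemma 9.** *Suppose that $\kappa+\omega\le m/5$ and $b(L,\kappa)=b(L,\kappa+\omega)=b$. Let $S$ be the end of a longest $\kappa$-ascent from $L$. Then every $\kappa$-ascent from $L$ can be continued to a $(\kappa+\omega)$-ascent of length $b$ ending at $S$. In particular all longest $\kappa$-ascents from $L$ end at $S$.*

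*Proof.* We show by induction on $j$ that a $\kappa$-ascent of length $j$ can be continued to a $(\kappa+3jE)$-ascent $L=M_0,\dots,M_b=S$. This is clear for $j=0$.

Suppose that it is known for the first $j$ steps, and that the next step leads from $M_j$ to $K_j$. As long as $i<b$ and $K_i\ne M_{i+1}$, Lemma 8 gives a common neighbor $K_{i+1}$ of $K_i$ and $M_{i+1}$ with
$$\ell(K_i,K_{i+1})\le\kappa+3(j+1)E,\qquad \ell(M_{i+1},K_{i+1})\le\kappa+3(i+1-j)E.$$
If we reached $K_b$, then $M_0,\dots,M_b,K_b$ would be a $(\kappa+\omega)$-ascent of length $b+1$, which is impossible. So $K_i=M_{i+1}$ for some $i<b$. The path
$$M_0,\dots,M_j,\;K_j,\dots,K_i,\;M_{i+2},\dots,M_b$$
is the required continuation. This proves Lemma 9.

We call $\kappa\in[m/20,m/10]$ *regular* for $L$ if $b(L,\kappa)=b(L,\kappa+2\omega)$. Consider the values
$$\kappa=m/20+2j\omega,\qquad 0\le j<J:=\lfloor m/(40\omega)\rfloor. \tag{1}$$
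The function $b(L,\cdot)$ is nondecreasing and at most $t$ in this range. So for any $L$, at most $t$ of these $J$ values fail to be regular. Note that $t/J\le Cm^{-1/5}\log^2m$.

Fix $\kappa$. If all longest $(\kappa+\omega)$-ascents from a lattice $K$ have the same end, we call this end the *summit* $\sigma(K)$. Clearly $\sigma(\gamma K)=\gamma\sigma(K)$ for $\gamma\in\mathrm O$.

Suppose that $\kappa$ is regular for $L$. Lemma 9, applied to $\kappa+\omega$, shows that $\sigma(L)$ exists, and $d(L,\sigma(L))\le t$. Moreover
$$\sigma(K)=\sigma(L)\quad\text{whenever }\ell(L,K)\le\kappa. \tag{2}$$
Indeed, a shortest path from $L$ to $K$ is a $\kappa$-ascent. By Lemma 9 it is the beginning of a longest $(\kappa+\omega)$-ascent from $L$. So this path, followed by any longest $(\kappa+\omega)$-ascent from $K$, is a longest one from $L$.

**Lemma 10.** *Let $\kappa$ be regular for $L_1$ and $L_2$, and let $N\le m^{1/50}$ and $d\le m^{1/20}$. The number of $\gamma\in\mathrm O$ such that $L_1,\gamma L_2$ are $N$-close at distance $d$ and $\gamma\sigma(L_2)\ne\sigma(L_1)$ is at most*
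$$e^{dE-m/40}\,2^{dm/2}\,\bigl(|\operatorname{Aut}L_1|\,|\operatorname{Aut}L_2|\bigr)^{1/2}.$$

*Proof.* We may assume that the set of these $\gamma$ is not empty. Apply Lemma 7 to its uniform distribution. The resulting $K_1,K_2$ are isometric, and the set has at most
$$e^{dE}\bigl(|\operatorname{Aut}K_1|\,|\operatorname{Aut}K_2|\bigr)^{1/2}$$
elements. Some $\gamma$ in the set maps $K_2$ to $K_1$. If both losses $\ell(L_i,K_i)$ were at most $\kappa$, then (2) would give $\gamma\sigma(L_2)=\sigma(L_1)$. So their sum exceeds $\kappa\ge m/20$, and the definition of the loss gives the bound. This proves Lemma 10.

## A Hecke operator which detects the kernel.

We recall the Hecke algebra at 2; see [CL, Chapters 4 and 6], [G] and [Ma]. The lattices connected to $L$ form the space $\mathrm O(L\otimes\mathbf Q_2)/\mathrm O(L\otimes\mathbf Z_2)$. A connected pair has *shape* $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ if $D(L,M)\cong\bigoplus\mathbf Z/2^{\lambda_i}$.

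Hecke operators are finite linear combinations of the indicator kernels $T_\lambda(L,M)$ of the shapes. They act on finitely supported functions on the set of all lattices, which we give the $\ell^2$ inner product. They also act on $\mathbf C[X]$. On both spaces the $T_\lambda$ are self-adjoint.

The number $\deg\lambda$ of lattices $M$ of shape $\lambda$ relative to $L$ is at least $2^{\sum2(n-i)\lambda_i}$. So, with $d=\sum\lambda_i$,
$$\deg\lambda\ge2^{d(m-2d)}\quad\text{and}\quad\deg\lambda\ge2^{d(n-1)}. \tag{3}$$

The Satake isomorphism $T\mapsto\hat T$ identifies the Hecke algebra with the Laurent polynomials in $x_1,\dots,x_n$ that are invariant under permutations and inversions. We regard these as functions of an element $c\in\mathrm{SO}(m,\mathbf C)$ with eigenvalues $x_i^{\pm1}$. We use the following properties.

- The neighbor operator has transform $2^{n-1}\operatorname{tr}c$.
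- If $\hat T$ has degree at most $j$ in each $x_i^{\pm1}$, then $T$ is supported on $2^j$-close pairs.
- Multiplying a kernel by $(-1)^{d(L,M)}$ replaces $\hat T(c)$ by $\hat T(-c)$.

For a pair of shape $\lambda$ put $\varphi_c(L,M)=\hat T_\lambda(c)/\deg\lambda$. In each variable, this spherical function is an eigenfunction of every $T$, with eigenvalue $\hat T(c)$. For $c$ in the compact group $\mathrm{SO}(m)$ we have $|\varphi_c|\le\Xi:=\varphi_1$. Macdonald's Plancherel formula gives
$$T(L,M)=\int\hat T(c)\varphi_c(L,M)\,d\mu(c),\qquad \sum_M|T(L,M)|^2=\int|\hat T|^2d\mu. \tag{4}$$
Here $\mu$ is the probability measure on $\mathrm{SO}(m)$ whose density with respect to the Haar probability measure $dc$ is proportional to $W(c)=\det(1-\frac12\operatorname{Ad}c)^{-1}$. We write $\|\cdot\|_2$ for the norm of $L^2(\mu)$.

Let $\delta_L$ be the indicator function of $L$, and put $A\delta_L=\sum_F\delta_{L_F}$. This symmetric operator belongs to the Hecke algebra of the group of similitudes, which is commutative. So it commutes with all $T$. Its square is a Hecke operator with transform
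$$\alpha(c)=2^{n(n-1)/2}\det(1+c).$$

Identify $L/2L$ with $\frac12L/L$. Then $L_F$ is a perestroika of $M$ exactly when $D(L,M)\subset F$. So $A^2(L,M)=\nu_{n-d(L,M)}$ for 2-close pairs, and $A^2(L,M)=0$ otherwise. Counting closed paths of length four, with Gaussian binomial coefficients, gives
$$\|\alpha\|_2^2=\nu_n\sum_{k=0}^n{n\brack k}_2\,2^{k(k-1)/2}\,\nu_{n-k}\le20(n+1)\nu_n^2. \tag{5}$$
On $\mathrm{SO}(m)$ we also have $0\le\alpha\le2^m\nu_n$, and $\int\alpha\,d\mu=\nu_n$.

Now put
$$a=\lfloor(\log_2m)/101\rfloor,\qquad\rho=2^{-a/4}.$$
Write $\det(1+zc^a)=\sum_je_j(c^a)z^j$, and define a Hecke operator $Q$ by
$$\hat Q(c)=\sum_{j=1}^m\rho^{2j}e_j(c^a)^2 .$$
We have $\hat Q(-c)=\hat Q(c)$. Both $Q$ and $QA^2$ are supported on $N$-close pairs, where from now on $N=2^{2a+1}\le m^{1/50}$.

**Lemma 11.** *For every $v\in\mathbf C[X]$ we have $\|Pv\|^2\le2\rho^2\langle Qv,v\rangle$.*

*Proof.* We use two known results, both restated in [Mü].

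The first is Arthur's classification, extended to our groups by Taïbi [A, T]. To each simultaneous eigenform in $\mathbf C[X]$ of the Hecke operators at all primes it attaches self-dual cuspidal representations $\pi_i$ of general linear groups and integers $d_i\ge1$. The eigenvalues of the Satake parameter $c_p$ of the eigenform are the numbers
$$yp^j,\qquad j=\tfrac{1-d_i}2,\ \tfrac{3-d_i}2,\ \dots,\ \tfrac{d_i-1}2,$$
where $y$ runs over the Satake eigenvalues of $\pi_i$ at $p$.

The second is due to Böcherer [Bö, 3.4]. If the continuation of the standard $L$-function $\prod_p\det(1-p^{-s}c_p)^{-1}$ has no zero at any positive integer, then the theta map of degree $m/2$ is injective on the corresponding eigenspace.

The kernel of the theta map is stable under the Hecke operators [R], so it has an orthogonal basis of eigenforms. Take one of them. If all $d_i$ were 1, its $L$-function would be $\prod L(s,\pi_i)$. This has no zeros for $\operatorname{Re}s\ge1$ by [JS], contradicting Böcherer's theorem. So some $d_i\ge2$. Since $\pi_i$ is self-dual, $c=c_2$ has an eigenvalue of absolute value at least $\sqrt2$.

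It follows that $\det(1+zc^a)$ has a zero with $|z|\le\rho^2$. The numbers $e_j(c^a)$ are real, being eigenvalues of self-adjoint operators. By the Cauchy–Schwarz inequality,
$$1\le\Bigl(\sum_{j\ge1}\rho^{2j}|e_j(c^a)|\Bigr)^2\le\hat Q(c)\sum_{j\ge1}\rho^{2j}\le2\rho^2\hat Q(c).$$
Finally $Q$ is positive semidefinite on $\mathbf C[X]$ and commutes with $P$. This proves Lemma 11.

Put $p_r=\operatorname{tr}c^r$ and $Y=\sum_{k\ge1}\rho^k|p_{ak}|/k$. On $\mathrm{SO}(m)$ the function $1+\hat Q$ is the mean of $|\det(1+zc^a)|^2$ over $|z|=\rho$. Hence
$$0\le\hat Q\le e^{2Y}-1. \tag{6}$$

**Lemma 12.** *For $s\ge1$ we have*
$$\int_{Y>s}e^{4Y}d\mu\le\exp(-s^2m^{1/250}).$$
*Moreover $\|\hat Q\|_2\le e^{3\sqrt m}$ and $\|\hat Q\alpha\|_2\le e^{3\sqrt m}\nu_n$.*

*Proof.* Use the eigenvalue angles $\theta\in\mathbf R^n$, restricted to a Weyl alcove, which is convex. By Weyl's integration formula the density of $\mu$ is proportional to $\exp(-\sum U(\beta(\theta)))$. Here $\beta$ runs over the positive roots of $D_n$, and
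$$U(x)=\log\Bigl(1+\frac1{8\sin^2(x/2)}\Bigr).$$
With $y=\cot(x/2)$ one computes
$$U''(x)=\frac{(1+y^2)(9+26y^2+y^4)}{2(9+y^2)^2}\ge\frac1{18}.$$
As $\sum\beta(\theta)^2=2(n-1)|\theta|^2$, the Hessian of the potential is at least $(n-1)/9$. The concentration inequality for uniformly log-concave measures (Bakry–Émery and Herbst; see [BL]) gives, for any $\phi$ with Lipschitz constant $q\sqrt n$ and any real $z$,
$$\int e^{z(\phi-\mu(\phi))}d\mu\le e^{5q^2z^2}. \tag{7}$$
For $\phi=p_r$ we may take $q=2r$.

We next bound $\mu(p_r)$. The function $p_r$ is an alternating sum of $r$ hook Schur functions. An irreducible representation of $\mathrm{GL}_m$ has at most one $\mathrm{SO}(m)$-invariant, so $|\int p_r\,dc|\le r$. Since
$$\log W=\sum_{r\ge1}\frac{p_r^2-p_{2r}}{2^{r+1}r},$$
we get $\int\log W\,dc\ge-1$. Also $\int W\,dc=\prod_j(1-2^{-j})^{-1}\le2$, where $j$ runs over the degrees $2,4,\dots,m-2,n$ of the basic invariants. Thus $\int\log(d\mu/dc)\,dc\ge-2$. Jensen's inequality and (7) now give
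$$z\Bigl(\int p_r\,dc-\mu(p_r)\Bigr)-2\le20r^2z^2.$$
Taking $z=\pm1/r$ gives $|\mu(p_r)|\le23r$. Then (7) gives $\mu(|p_r|)\le Cr$.

It follows that $\mu(Y)\le Ca\rho$, and (7) holds for $Y$ with $q=4a\rho$. So $\mu(Y>s)\le\exp(-s^2/(Ca^2\rho^2))$ for $s\ge1$. As $(a\rho)^{-2}\ge m^{1/203}$, the first assertion follows. For the others, split the integrals at $Y=\sqrt m$ and use (5), (6) and $\alpha\le2^m\nu_n$. This proves Lemma 12.

To treat both theorems together, we let $(B,\nu)$ be either $(1,1)$ or $(A,\nu_n)$.

**Lemma 13.** *There is an $R\le\exp(C\log^3m)$ with the following property. If $w$ is supported on the lattices at distance at most $t$ from a lattice $S$, then*
$$\|Bw\|^2\ge R^{-1}\nu\|w\|^2\quad\text{and}\quad\langle QBw,Bw\rangle\le8\|Bw\|^2.$$

*Proof.* By (4), the spectral measure of $w$ is $\Phi\,d\mu$, where
$$\Phi(c)=\sum_{L,M}w(L)\overline{w(M)}\,\varphi_c(L,M)\ge0.$$
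Put $R_0=\sum\Xi(S,M)^2$, summed over $d(S,M)\le t$. The eigenfunction property gives
$$\sum_{d(S,M)\le t}\Xi(L,M)\,\Xi(S,M)=R_0\,\Xi(S,L).$$
So Schur's test shows that $\Phi\le R_0\|w\|^2$.

Applying the $d$-th power of the neighbor operator to $\Xi$, we see that the sum of $\Xi(S,M)$ over $d(S,M)=d$ is at most $(m2^{n-1})^d$. By (3), each term is at most $2^{-d(m-2d)}$ times this bound. Hence
$$R_0\le\sum_{d\le t}m^{2d}4^{d^2}\le\exp(C\log^2m).$$
In particular $\|Aw\|^2=\int\alpha\Phi\,d\mu\le R_0\nu_n\|w\|^2$.

The first inequality of the lemma is trivial for $B=1$, so let $B=A$. For $L$ at distance at most $t$ from $S$, call $L_F$ *outward* if $F\cap D(L,S)=0$. A nonzero vector lies in at most a fraction $1/(2^{n-1}+1)$ of the spaces $F$, so at least half of the perestroikas of $L$ are outward. If an outward $L_F$ is also a perestroika of $M\ne L$, then $D(L,M)\subset F$, and Lemma 3(c) gives $d(M,S)>d(L,S)$.

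Write $w=w_0+\dots+w_t$ according to the distance from $S$. Restricting $Aw$ to the outward perestroikas of the lattices at distance $d$ gives
$$\nu_n^{-1/2}\|Aw\|\ge2^{-1/2}\|w_d\|-R_0^{1/2}\sum_{j>d}\|w_j\|.$$
Choose $d$ so that $(8R_0^{1/2})^d\|w_d\|$ is maximal. The right side is then at least $\frac12\|w_d\|$, and $\|w\|^2\le(t+1)(64R_0)^t\|w_d\|^2$. This gives the first inequality, with $R=4(t+1)(64R_0)^t$.

For the second, let $\beta$ be the transform of $B^2$, so that $\langle QBw,Bw\rangle=\int\hat Q\beta\Phi\,d\mu$. By (6), the region $Y\le1$ contributes at most $7\|Bw\|^2$. By (5) and Lemma 12, the region $Y>1$ contributes at most
$$R_0\|w\|^2\cdot5\sqrt m\,\nu\cdot\exp(-\tfrac12m^{1/250})\le R^{-1}\nu\|w\|^2\le\|Bw\|^2.$$
This proves Lemma 13.

## The cusp form is nonzero for orientable lattices.

**Lemma 14.** *Let $\Lambda_1,\dots,\Lambda_r$ be pairwise non-isometric lattices, with $r\le e^{m/100}$. Suppose that one value $\kappa$ is regular for all of them. Let $z_1,\dots,z_r$ be complex numbers, not all zero, and consider either*

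*(I) $v=\sum z_i[\Lambda_i]$, or*

*(II) $v=\sum z_iv_{\Lambda_i}$, where all $\Lambda_i$ are orientable.*

*Then $v\ne0$ and $\|Pv\|^2\le m^{-1/250}\|v\|^2$.*

*Proof.* In case (I) take $(B,\nu)=(1,1)$, $\epsilon=1$ and $u_i=\delta_{\Lambda_i}$.

In case (II) take $(B,\nu)=(A,\nu_n)$ and $u_i=\sum_F\epsilon(F)\delta_{(\Lambda_i)_F}$. By Lemma 3(d) we can choose a sign $\epsilon(K)$ for every lattice $K$ so that $\epsilon(K)\epsilon(K')=(-1)^{d(K,K')}$ for connected $K,K'$. We have $d(L_F,L_{F'})=n-\dim F\cap F'$, so these signs distinguish the two families of perestroikas of any $L$.

In both cases $u_i$ is fixed by $G_i=\operatorname{Aut}\Lambda_i$, and
$$\gamma u_i=\pm\epsilon B\delta_{\gamma\Lambda_i}\qquad(\gamma\in\mathrm O).$$
Multiplication by $\epsilon$ commutes with $Q$, because $\hat Q$ is even. Put $\Sigma=\sum|z_i|^2|G_i|$. For $T=1$ or $T=Q$ we have
$$\langle Tv,v\rangle=\sum_{i,j}z_i\bar z_j\sum_{\gamma\in\mathrm O}\langle Tu_i,\gamma u_j\rangle,\qquad
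\langle Tu_i,\gamma u_j\rangle=\pm(TB^2)(\Lambda_i,\gamma\Lambda_j). \tag{8}$$

We first estimate the terms with $\gamma\sigma(\Lambda_j)\ne\sigma(\Lambda_i)$. A nonzero term requires $\Lambda_i$ and $\gamma\Lambda_j$ to be $N$-close. If their shape is $\lambda$, then (4), (5) and Lemma 12 give
$$|(TB^2)(\Lambda_i,\gamma\Lambda_j)|\le e^{3\sqrt m}\,\nu\,(\deg\lambda)^{-1/2}.$$
By Lemma 10 and (3), the terms at a given distance $d\le m^{1/20}$ have absolute sum at most
$$e^{3\sqrt m+dE-m/40}\,2^{d^2}\,\nu\,(|G_i||G_j|)^{1/2}.$$
By Lemma 4 and (3), all the terms with $d>m^{1/20}$ together have absolute sum at most
$$e^{3\sqrt m}\,\nu\,\exp\bigl(6m^{1.04}\log m-\tfrac16m^{1.05}\bigr).$$
So for each pair $i,j$ the total is at most $e^{-m/50}\nu(|G_i||G_j|)^{1/2}$. By the Cauchy–Schwarz inequality, the contribution of all these terms to (8) has absolute value at most
$$re^{-m/50}\nu\Sigma\le e^{-m/100}\nu\Sigma. \tag{9}$$

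We turn to the other terms. After moving the $\Lambda_i$ by isometries, we may assume that isometric summits are equal. For each summit $S$ we have
$$\sum_{g\in\operatorname{Aut}S}\ \sum_{\sigma(\Lambda_i)=S}z_i\,gu_i=\epsilon Bw_S,$$
where $w_S$ has the value $\pm z_i|G_i|$ at each point of the orbit of $\Lambda_i$ under $\operatorname{Aut}S$, and vanishes off these orbits. Here we use that $G_i\subset\operatorname{Aut}S$ fixes $u_i$. The orbits are disjoint because the $\Lambda_i$ are not isometric. Hence
$$\sum_S\frac{\|w_S\|^2}{|\operatorname{Aut}S|}=\Sigma.$$
The terms of (8) with $\gamma\sigma(\Lambda_j)=\sigma(\Lambda_i)$ add up to
$$\mathcal M(T)=\sum_S\frac{\langle TBw_S,Bw_S\rangle}{|\operatorname{Aut}S|}.$$

Each $w_S$ is supported within distance $t$ of $S$. Lemma 13 therefore gives
$$\mathcal M(1)\ge R^{-1}\nu\Sigma,\qquad \mathcal M(Q)\le8\,\mathcal M(1).$$
The error (9) is at most $Re^{-m/100}\mathcal M(1)$, and $Re^{-m/100}$ tends to 0. So $v\ne0$ and $\langle Qv,v\rangle\le9\|v\|^2$. By Lemma 11,
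$$\|Pv\|^2\le18\rho^2\|v\|^2\le m^{-1/250}\|v\|^2.$$
This proves Lemma 14.

*Proof of Theorem 1.* We know that $f_\Lambda=0$ if $\Lambda$ is not orientable. Let $\Lambda_1,\dots,\Lambda_r$ be orientable and pairwise non-isometric, with $r\le m^{1/6}$. Then $rt<J$, so one of the values (1) is regular for all of them. By Lemma 14(II), no nontrivial combination of the $v_{\Lambda_i}$ lies in the kernel of the theta map. The image of $v_{\Lambda_i}$ under that map is $f_{\Lambda_i}$. This proves Theorem 1.

*Proof of Theorem 2.* Let $v\ne0$ be a combination of at most $e^{m/100}$ classes. For each value (1) write $v=v'+v''$, where $v'$ contains the classes for which that value is regular. The classes are orthogonal, and each contributes to $v''$ for at most $t$ values. So for some value we have $\|v''\|^2\le(t/J)\|v\|^2$. Lemma 14(I) then gives
$$\|Pv\|\le\bigl(m^{-1/500}+(t/J)^{1/2}\bigr)\|v\|<\|v\|.$$
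Thus $v$ is not in the kernel.

Applying Lemma 14(I) to single classes, we find that the dimension of the kernel is
$$\operatorname{tr}P=\sum_{[L]\in X}\frac{\|P[L]\|^2}{\|[L]\|^2}\le m^{-1/250}h.$$
This proves Theorem 2.

## The remaining ranks.

Without the assumption that $m$ is large we have a weaker statement, which follows quickly from Müller's work.

**Theorem 15.** *For every $m\ge24$ divisible by 8 there is a lattice $\Lambda$ of rank $m$ with $f_\Lambda\ne0$.*

*Proof.* Let $\pi$ be the representation generated by a cuspidal Hecke eigenform of weight $n$ for $\mathrm{SL}_2(\mathbf Z)$. As $4\mid n$, its central $L$-value is nonzero [J]. By [Mü, Section 5] there is then an eigenform $v\in\mathbf C[X]$ with the single Arthur summand $\pi$, with $d_1=n$, whose theta series of degree $n$ is nonzero.

By Deligne's bound, the eigenvalues of its Satake parameter $c_2$ have absolute values $2^j$ with $j\in\frac12+\mathbf Z$. So $\det(1-c_2)\ne0$. Choose signs $\epsilon$ as in case (II) of Lemma 14. The Hecke operator $\epsilon A^2\epsilon$ has transform $\alpha(-c)$, so it multiplies $v$ by a nonzero number. But it sends each class $[K]$ to a signed sum of the vectors $v_\Lambda$, where $\Lambda$ runs over the perestroikas of $K$. Hence $v$ is a combination of the $v_\Lambda$, and some $f_\Lambda$ is nonzero. This proves Theorem 15.

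## Open problems.

1. Is $f_\Lambda$ nonzero for every orientable lattice of rank $32\le m<m_0$? The constant $m_0$ given by our proof is effective but far too large for these cases to be checked by computer.

2. Do the cusp forms $f_\Lambda$ span a space of dimension $(1-o(1))h$? The argument for Theorem 15 suggests looking at how often 1 is an eigenvalue of the Satake parameter at 2.
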